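# A Short Proof of Luo's Parameterization of the Teichmüller Space of a Surface with Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that the E-coordinate of an ideal triangulation identifies the Teichmüller space of a compact surface with prescribed boundary lengths with an explicit convex polytope. We give a short proof that uses no energy function. Rigidity follows from a maximum principle, and the only calculus computation is one differentiation of the cosine law for right-angled hexagons.

## §1. Introduction

**1.1.** In [Lu1], Luo used a variational principle to parameterize the hyperbolic metrics on a surface with geodesic boundary by the points of a convex polytope. This paper proves his two main theorems directly from the cosine law. The variational principle is replaced by an inspection of one edge, namely an edge where two candidate metrics differ most.

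Throughout, $S$ is a compact connected surface, orientable or not, with non-empty boundary and negative Euler characteristic. Hyperbolic metrics on $S$ have geodesic boundary.

**1.2.** The *Teichmüller space* $T(S)$ is the set of isotopy classes of hyperbolic metrics on $S$. Denote the boundary components by $b_1,\dots,b_r$. For $l=(l_1,\dots,l_r)\in\mathbf R_{>0}^r$, the *bordered Teichmüller space* $T(S,l)\subset T(S)$ consists of the classes in which each $b_j$ has length $l_j$.

**1.3.** Fix an *ideal triangulation* $T$ of $S$. This is a way of building $S$ from finitely many hexagons. The boundary of each hexagon consists alternately of three *sides* and three *x-arcs*. The sides are glued in pairs, and the x-arcs make up $\partial S$.

Let $\Sigma$ be the set of sides before gluing. For $s\in\Sigma$, write $\bar s$ for the side glued to $s$, and $s',s''$ for the other two sides of the hexagon containing $s$. An *edge* is a pair $e=\{s,\bar s\}$, and $E$ is the set of edges. The sides $s$ and $\bar s$ are distinct, but may lie in the same hexagon. We label each x-arc by the side opposite to it. Thus the x-arcs adjacent to $s$ are labelled $s'$ and $s''$, and the one joining $s$ to $s'$ is labelled $s''$.

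Apart from the cosine law, we need two standard facts, which are also the starting point of [Lu1].

**(A)** Any three positive numbers are the lengths of three alternate edges of a right-angled hyperbolic hexagon, and they determine it up to isometry [Bu, §2.4].

**(B)** In a hyperbolic metric on $S$, the edges of $T$ are isotopic to unique geodesic arcs orthogonal to $\partial S$, and these cut $S$ into right-angled hexagons. Their lengths $\lambda\in\mathbf R_{>0}^E$ identify $T(S)$ with $\mathbf R_{>0}^E$ as a real analytic manifold (see [Us] and [Lu1, §1.4]).

**1.4.** For $x\in\mathbf R^\Sigma$, $s\in\Sigma$ and $e=\{s,\bar s\}$, put
$$t_s(x)=\tfrac12\,(x_{s'}+x_{s''}-x_s),\qquad z_x(e)=t_s(x)+t_{\bar s}(x).$$
Both are linear in $x$. The *length structure* of a hyperbolic metric is the vector $x\in\mathbf R_{>0}^\Sigma$ of the lengths of the x-arcs of the hexagons in (B). The *E-coordinate* of the metric is $z_x\in\mathbf R^E$. This defines a map $Z:T(S)\to\mathbf R^E$.

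**Theorem 1.1** (Luo). *Two hyperbolic metrics on $S$ with the same E-coordinate are isotopic.*

An *edge cycle* is a closed path without backtracking in the graph dual to $T$. Explicitly, it is a cyclic sequence of sides $s_1,\dots,s_k$, with $k\ge1$, such that $s_i$ and $\bar s_{i+1}$ are two different sides of one hexagon for every $i$ modulo $k$. The path enters this hexagon through $s_i$ and leaves through $\bar s_{i+1}$. The *edges of the cycle* are $e_i=\{s_i,\bar s_i\}$. Its *x-arcs* are $w_1,\dots,w_k$, where $w_i$ joins $s_i$ to $\bar s_{i+1}$. (In [Lu1] only the $e_i$ are listed. The description above is the one used in the proofs there.)

The cycle is *fundamental* if no edge occurs in it more than twice. Going once around $b_j$ gives the *boundary cycle* of $b_j$, whose x-arcs are those of $b_j$, each taken once.

Let $P$ be the set of $z\in\mathbf R^E$ such that
$$\sum_{i=1}^k z(e_i)>0\quad\text{for every fundamental edge cycle.}\tag{1.1}$$
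There are finitely many such cycles, so $P$ is an open convex polyhedral cone. Let $P(l)$ be the set of $z\in P$ such that
$$\sum_{i=1}^k z(e_i)=l_j\quad\text{for the boundary cycle of } b_j,\quad j=1,\dots,r.\tag{1.2}$$

**Theorem 1.2** (Luo). *The map $Z$ is a real analytic diffeomorphism from $T(S)$ onto $P$. For every $l\in\mathbf R_{>0}^r$, it restricts to a real analytic diffeomorphism from $T(S,l)$ onto the convex polytope $P(l)$.*

**1.5.** The idea of the proof is as follows. If $x$ is varied with $z_x$ fixed, then $t_s$ and $t_{\bar s}$ change by opposite amounts. Choose the side $s$ for which $t_s$ increases most. The cosine law shows that $s$ gets shorter and $\bar s$ gets longer, so the two hexagons no longer fit together. This one observation proves that both $Z$ and its derivative are injective.

The image of $Z$ is therefore open in $P$. It is also closed in $P$, because an x-arc can shrink to a point only if all the x-arcs of some fundamental cycle do.

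**1.6.** The proof in [Lu1] maximizes a strictly concave energy related to the dilogarithm. It requires a study of the energy near the boundary of its domain. It also uses linear programming duality and measured laminations to show that this domain is non-empty.

The shortest earlier proof known to us is Luo's second one [Lu2], which Guo [Gu] extended. It computes the Jacobian of the cosine law, shows that in suitable variables this matrix is symmetric and definite, and integrates a closed 1-form. This exhibits $Z$ as the gradient of a strictly concave function, the Legendre transform of the first energy. The image is then found by studying sequences of metrics in which edge lengths tend to $0$ or to $\infty$. Guo and Luo [GL] and Yang [Ya] treat Penner's simplicial coordinate [Pe] by the same method.

The contribution of this paper is Lemmas 2.1 and 3.1, which replace the whole variational part of these proofs. They need no Jacobian matrix, change of variables, symmetry or convex potential. We have not found this argument in the literature, but it has two antecedents. Lemma 2.1 is closely related to the diagonal dominance of the Hessian in [Lu1, Corollary 2.2], which is used there to prove concavity. Also, proving rigidity by looking where two solutions differ most is classical for circle packings [Th], [BS].

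The remaining ideas are borrowed, and we prove everything we use. Lemma 3.2 is the identity of [Lu1, Lemma 3.2]. The open-and-closed argument, which goes back to Thurston [Th], is that of [Lu2] and [Gu]. So is the idea of following shrinking x-arcs until they form a cycle; see also [Ya, Proposition 4.2]. We shorten this step by writing the gluing condition in a form that stays continuous when x-arcs vanish, so that degenerating edge lengths need not be examined.

The papers [Lu2] and [Gu] also cover a one-parameter deformation of the E-coordinate, which we do not consider.

**1.7.** Section 2 records two properties of the cosine law. Section 3 deduces Theorems 1.1 and 1.2 from them.

## §2. Two properties of the cosine law

**2.1.** Suppose three alternate edges of a right-angled hyperbolic hexagon have lengths $a,b,c$. By the cosine law [Bu, §2.4], the length $y=y(a,b,c)$ of the edge opposite to the first of them satisfies
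$$\cosh y=\coth b\,\coth c+\frac{\cosh a}{\sinh b\,\sinh c}.\tag{2.1}$$
In particular, $y$ is real analytic on $\mathbf R_{>0}^3$.

**Lemma 2.1.** *Let $(a,b,c)$ move in $\mathbf R_{>0}^3$ with velocity $(\dot a,\dot b,\dot c)$. If $\dot b\ge0$, $\dot c\ge0$ and $\dot a<\dot b+\dot c$, then $\dot y<0$.*

**Proof.** The first term on the right of (2.1) has non-positive derivative, since $\coth$ is positive and decreasing on $\mathbf R_{>0}$. The second term is positive, and its logarithmic derivative is
$$\dot a\tanh a-\dot b\coth b-\dot c\coth c\;<\;\dot b\,(\tanh a-\coth b)+\dot c\,(\tanh a-\coth c)\;\le\;0,$$
because $0<\tanh<1<\coth$ on $\mathbf R_{>0}$. Hence $\dot y\sinh y<0$. QED

**2.2.** The reciprocal of (2.1) is
$$g(a,b,c):=\frac1{\cosh y}=\frac{\sinh b\,\sinh c}{\cosh a+\cosh b\,\cosh c}.\tag{2.2}$$
The last expression extends $g$ continuously to $\mathbf R_{\ge0}^3$, and the extension vanishes exactly when $b=0$ or $c=0$.

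## §3. Proofs of Theorems 1.1 and 1.2

By (A), any $x\in\mathbf R_{>0}^\Sigma$ makes each hexagon of $T$ a right-angled hyperbolic hexagon. In it, the side $s$ has length $y_s(x)=y(x_s,x_{s'},x_{s''})$. By (A) and (B), $x$ is the length structure of a hyperbolic metric if and only if
$$y_s(x)=y_{\bar s}(x)\quad\text{for all } s\in\Sigma.\tag{3.1}$$
The common value in (3.1) is then the edge length $\lambda(\{s,\bar s\})$, so $x$ determines the metric up to isotopy. In the other direction, the cosine law applied to the three sides of each hexagon shows that $x=x(\lambda)$ is real analytic in $\lambda$. Hence $Z$ is real analytic.

The definition of $t_s$ gives, for all $x\in\mathbf R^\Sigma$,
$$t_s(x)+t_{s'}(x)=x_{s''}.\tag{3.2}$$

Write $D_v$ for the derivative in the direction $v\in\mathbf R^\Sigma$.

**Lemma 3.1** (maximum principle). *Let $v\in\mathbf R^\Sigma$ be non-zero with $z_v=0$. Then there is a side $s$ such that*
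$$D_vy_s<0<D_vy_{\bar s}\quad\text{at every point of }\mathbf R_{>0}^\Sigma.$$

**Proof.** Choose $s\in\Sigma$ so that $m=t_s(v)$ is as large as possible. Since $z_v=0$, we have $t_{\bar u}(v)=-t_u(v)$ for every side $u$. Thus all $t_u(v)$ lie in $[-m,m]$. They are not all zero, by (3.2), so $m>0$. Using (3.2) again,
$$v_{s'}=m+t_{s''}(v)\ge0,\qquad v_{s''}=m+t_{s'}(v)\ge0,\qquad v_{s'}+v_{s''}-v_s=2m>0 .$$
Lemma 2.1 gives $D_vy_s<0$ everywhere. For the vector $-v$, the maximum $m$ is attained at $\bar s$. So the same reasoning gives $D_{-v}\,y_{\bar s}<0$ everywhere. QED

**3.1. Proof of Theorem 1.1.** Suppose two metrics have the same E-coordinate but different length structures $x^0$ and $x^1$. Apply Lemma 3.1 to $v=x^1-x^0$. The function $y_s-y_{\bar s}$ is strictly decreasing along the segment from $x^0$ to $x^1$, which lies in $\mathbf R_{>0}^\Sigma$. But it vanishes at both ends by (3.1), a contradiction. So $x^0=x^1$, and the metrics are isotopic. QED

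**3.2.** The same lemma shows that the derivative $dZ$ is injective at every point of $T(S)=\mathbf R_{>0}^E$. Let $\xi\in\mathbf R^E$ satisfy $dZ(\xi)=0$, and let $v=dx(\xi)$, so that $z_v=0$. For each edge $e=\{s,\bar s\}$, differentiating $y_s(x(\lambda))=\lambda(e)=y_{\bar s}(x(\lambda))$ gives
$$D_vy_s=\xi(e)=D_vy_{\bar s}.$$
Lemma 3.1 forces $v=0$, and then $\xi=0$.

The source and target of $Z$ both have dimension $|E|$. By Theorem 1.1 and the inverse function theorem, *$Z$ is a real analytic diffeomorphism from $T(S)$ onto an open subset of $\mathbf R^E$.*

**3.3.** It remains to identify this open set.

**Lemma 3.2.** *For every $x\in\mathbf R^\Sigma$ and every edge cycle,*
$$\sum_{i=1}^k z_x(e_i)=\sum_{i=1}^k x(w_i),$$
*where $x(w_i)$ is the entry of $x$ at the x-arc $w_i$. In particular, $Z(T(S))\subset P$.*

**Proof.** Regroup $\sum_i(t_{s_i}+t_{\bar s_i})$ as $\sum_i(t_{s_i}+t_{\bar s_{i+1}})$ and apply (3.2). If $x$ is the length structure of a metric, the resulting sum is positive. QED

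**Lemma 3.3.** *The set $Z(T(S))$ is closed in $P$.*

**Proof.** Let $x^n$ be length structures of hyperbolic metrics with $z_{x^n}\to z\in P$. Summing (3.2) over all x-arcs gives
$$\sum_{s\in\Sigma}x^n_s=2\sum_{e\in E}z_{x^n}(e).$$
So the positive vectors $x^n$ are bounded, and a subsequence converges to some $x\in\mathbf R_{\ge0}^\Sigma$ with $z_x=z$. Put $g_s=g(x_s,x_{s'},x_{s''})$. By (3.1) and the continuity of (2.2),
$$g_s=g_{\bar s}\quad\text{for all } s\in\Sigma.\tag{3.3}$$

Call an x-arc *null* if its entry in $x$ is $0$, and let $N$ be the set of sides adjacent to a null x-arc. By (2.2), $N=\{s: g_s=0\}$. So (3.3) shows that $\bar s\in N$ whenever $s\in N$.

For each $s\in N$, choose a null x-arc adjacent to $s$. It joins $s$ to another side $u$ of the same hexagon, and $u\in N$. Set $f(s)=\bar u\in N$.

If $N$ is non-empty, the self-map $f$ of this finite set has a periodic orbit $s_1,\dots,s_k$, consisting of distinct sides. By construction, the orbit is an edge cycle whose x-arcs are all null. It is fundamental, since an edge has only two sides. Lemma 3.2 gives $\sum_i z(e_i)=0$, contradicting (1.1).

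Hence $N$ is empty, which means that $x\in\mathbf R_{>0}^\Sigma$. Now (3.3) is equivalent to (3.1). So $x$ is the length structure of a hyperbolic metric, and the E-coordinate of this metric is $z$. QED

**3.4. Proof of Theorem 1.2.** The set $Z(T(S))$ is non-empty by (B). It is contained in $P$ by Lemma 3.2, open by §3.2, and closed in $P$ by Lemma 3.3. Since $P$ is convex, it is connected, so $Z(T(S))=P$. With §3.2, this proves the first assertion.

By Lemma 3.2, the length of $b_j$ in a hyperbolic metric is the sum of its E-coordinate over the boundary cycle of $b_j$. Hence $T(S,l)=Z^{-1}(P(l))$. The set $P(l)$ is the intersection of the open set $P$ with the affine subspace (1.2). Therefore $T(S,l)$ is a real analytic submanifold of $T(S)$, and $Z$ restricts to a real analytic diffeomorphism from it onto $P(l)$. QED

## References

Numbered statements in [Lu1] and [Ya] refer to the arXiv versions.

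[BS] Beardon, A. F.; Stephenson, K., The Schwarz–Pick lemma for circle packings. Illinois J. Math. 35 (1991), no. 4, 577–606.

[Bu] Buser, P., Geometry and spectra of compact Riemann surfaces. Progress in Mathematics 106, Birkhäuser, Boston, 1992.

[GL] Guo, R.; Luo, F., Rigidity of polyhedral surfaces, II. Geom. Topol. 13 (2009), 1265–1312; arXiv:0711.0766.

[Gu] Guo, R., On parameterizations of Teichmüller spaces of surfaces with boundary. J. Differential Geom. 82 (2009), 629–640; arXiv:math/0612221.

[Lu1] Luo, F., On Teichmüller spaces of surfaces with boundary. Duke Math. J. 139 (2007), no. 3, 463–482; arXiv:math/0601364.

[Lu2] Luo, F., Rigidity of polyhedral surfaces. arXiv:math/0612714.

[Pe] Penner, R. C., The decorated Teichmüller space of punctured surfaces. Comm. Math. Phys. 113 (1987), no. 2, 299–339.

[Th] Thurston, W. P., The geometry and topology of three-manifolds. Lecture notes, Princeton University, 1978–1980, Chapter 13.

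[Us] Ushijima, A., A canonical cellular decomposition of the Teichmüller space of compact surfaces with boundary. Comm. Math. Phys. 201 (1999), no. 2, 305–326.

[Ya] Yang, T., A deformation of Penner's simplicial coordinate. arXiv:1011.1615.
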